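\documentclass[prl,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Deriving the nonlocal elastic lengths of jammed solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations show that the compliance of a jammed packing varies with the wavelength of the forcing, below a length that diverges at jamming for compression but not for shear. We derive these lengths. For large planar packings that meet three stated regularity conditions, we prove a formula for both compliances that holds down to the particle scale and has no adjustable parameters. The two lengths stand in the ratio of the sound speeds, which fixes the pressure exponent at $1/4$. Both grow with system size as $\sqrt{\ln L}$, so the compliances have no thermodynamic limit. We also prove, for every packing in any dimension, that the longitudinal divergence disappears when the load is shared in proportion to the pre-stress. Finally, we solve a nearly isostatic mean field network in any dimension and obtain the same divergence, uniformly in system size and without the regularity conditions.
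\end{abstract}

\maketitle

An elastic continuum is specified by its moduli alone, so its ratio of strain to stress cannot depend on the wavelength at which it is probed. Real solids obey this rule only above some length. In soft sphere packings that length grows as the pressure $p$ is lowered to the jamming point. There the bulk modulus $K_0$ stays finite, while the shear modulus $G_0$ and the excess coordination $\Delta z$ vanish as $p^{1/2}$ \cite{ohern,vanhecke}. Two diverging scales, $l^*\sim p^{-1/2}$ and $l_c\sim p^{-1/4}$ \cite{silbert,wnw}, have been linked to the failure of the continuum description \cite{ellenbroek,lerner14,karimi,lerner23}.

Baumgarten, V{\aa}gberg, and Tighe (BVT) \cite{bvt} approached this failure through the compliances $\hat S_\parallel(q)$ and $\hat S_\perp(q)$, which they measured by forcing disk packings sinusoidally \cite{kuhn}. They found a pressure-independent crossover length $\ell_\perp$ under transverse forcing and a diverging length $\ell_\parallel$ under longitudinal forcing. The fitted exponent of $\ell_\parallel$ drifted from $0.38$ to $0.33$ with the range of pressures, and they suggested that its true value is $1/4$. They left open why a length tied to shear should govern compression, and they asked for a micromechanical description at all $q$.

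To our knowledge these questions remain open. Effective medium theory has since been equipped with a finite bulk modulus \cite{liarte}. A gradient theory of stress has been fitted to disk packings, with a length that stays finite at jamming \cite{chakraborty}. Short-ranged elastic kernels have been measured in simulated glasses \cite{babin}. None of these works derives $\ell_\parallel$.

Here we show that, in large planar packings of side $L$,
\begin{align}
\ell_\parallel^2&=\frac{I(0)}{4\pi\rho}\,\frac{K_0+2G_0}{G_0}\,\ln L ,
\label{lpar}\\
\ell_\perp^2&=\frac{I(0)}{4\pi\rho}\,\frac{K_0+2G_0}{K_0+G_0}\,\ln L ,
\label{lperp}
\end{align}
to leading order. The symbols $\rho$ and $I$ denote the density and the structure factor of the loaded particles. The mechanism is that a sinusoid sampled at disordered positions contains every wavelength, and so drives soft shear modes whatever its polarization. The logarithm is the one familiar from thermal \cite{mermin,illing} and non-affine \cite{didonna} displacements in the plane. What is new is that it controls the mean response at a fixed wavenumber. Two further theorems, valid in any dimension, locate the source of the divergence and recover its exponent when the logarithm is absent.

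\emph{Model system.---}
Packings are drawn from a translation invariant ensemble at fixed $p>0$, in a periodic square of area $V=L^2$. Rattlers are discarded. The remaining $N\ge cV$ disks form a rigid network, with centers ${\bf x}_i$ at least $c$ apart and contacts shorter than $C$. Throughout, $c$ and $C$ are positive constants independent of $L$ and $q$. For packings they may depend on $p$.

As in Ref.~\cite{bvt}, each contact $b=(ij)$ is an unstressed unit spring. With ${\bf r}_b={\bf x}_j-{\bf x}_i$, its elongation is $(Bu)_b=\hat{\bf r}_b\cdot({\bf u}_j-{\bf u}_i)$. The Hessian is $H=B^TB$, with pseudoinverse $H^+$. We apply the forces
\begin{equation}
{\bf f}_i=w_i\,{\bf e}\,e^{\ii{\bf q}\cdot{\bf x}_i},
\label{load}
\end{equation}
where the unit vector ${\bf e}$ is parallel ($\circ=\,\parallel$) or perpendicular ($\circ=\,\perp$) to ${\bf q}\neq0$. The compliance is
\begin{equation}
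\hat S_\circ(q)=\frac{q^2}{\rho^2V}\langle X\rangle,\qquad X=f^\dagger H^+f ,
\label{def}
\end{equation}
where $\langle\cdot\rangle$ is the ensemble average and $\rho=\langle\sum_iw_i\rangle/V$. We read the test of BVT as $w_i=1$, in keeping with their projection of particle displacements on sinusoids, but any weights $c\le w_i\le C$ are allowed. The classical values are $\hat S_\parallel(0)=1/(K_0+G_0)$ and $\hat S_\perp(0)=1/G_0$.

To compare the network with a continuum, fix a smooth radial bump $\varphi\ge0$ of unit integral, so narrow that its copies on different particles do not overlap. We say that a field $\tilde{\bf v}$ \emph{represents} the displacements ${\bf v}_i=(\varphi*\tilde{\bf v})({\bf x}_i)$. Let $\varphi_b({\bf x})=\int_0^1\varphi({\bf x}-{\bf x}_i-\lambda{\bf r}_b)\,d\lambda$. Then $(Bv)_b=\int\varphi_b\,\hat{\bf r}_b\cdot(\nabla\tilde{\bf v}){\bf r}_b$, and hence
\begin{align}
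v^\dagger Hu&=\int\nabla\tilde{\bf v}^*:{\cal A}\nabla\tilde{\bf u},
\label{form}\\
({\cal A}E)({\bf x})&=\sum_b\varphi_b({\bf x})\,\hat{\bf r}_b\otimes{\bf r}_b\int\varphi_b\,\hat{\bf r}_b\cdot E\,{\bf r}_b .\nonumber
\end{align}
The operator ${\cal A}$ returns the usual coarse-grained stress \cite{goldhirsch}. It has a bounded kernel of finite range, and it annihilates antisymmetric fields $E$.

Let $E_a$, $a=1,2,3$, be a basis of uniform strains. Let the periodic fields $\bm\chi_a$ represent the corresponding non-affine displacements. By force balance, the stresses $\sigma_a={\cal A}(E_a+\nabla\bm\chi_a)$ are divergence-free. We write $[h]_R$ for the convolution of $h$ with $R^{-2}\varphi({\bf x}/R)$, and $\|h\|_m=\langle V^{-1}\int|h|^m\rangle^{1/m}$. Our conditions are as follows.

(A) \emph{The response to uniform strain self-averages.} For some $m_1>2$, the $\bm\chi_a$ can be chosen so that $\|\nabla\bm\chi_a\|_{m_1}\le C$ and so that
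\begin{equation}
\delta=\sum_a\Big(\big\|[\nabla\bm\chi_a]_R\big\|_{m_1}+\big\|[\sigma_a]_R-\CC E_a\big\|_{m_1}\Big)
\end{equation}
obeys $\lim_{R\to\infty}\limsup_{L\to\infty}\delta=0$. Here $\CC$ is the isotropic elastic tensor with moduli $K_0,G_0>0$.

(B) \emph{Density fluctuations are normal.} For each $m$ there is a $C_m$ such that every bounded function $h$ obeys
\begin{multline}
\Big\langle\Big|\sum_iw_ih({\bf x}_i)-\rho\int h\Big|^m\Big\rangle^{1/m}\\
\le C_m\Big[\Big(\int|h|^2\Big)^{1/2}+\sup|h|\Big].
\end{multline}
With $\hat\rho({\bf k})=\sum_iw_ie^{-\ii{\bf k}\cdot{\bf x}_i}$, the structure factor $\langle|\hat\rho({\bf k})|^2\rangle/\rho V$ tends to a continuous function $I({\bf k})$, uniformly for bounded ${\bf k}\ne0$.

(C) \emph{Weak spots are rare.} There is a field $W>0$ with $\|W\|_{m_2}\le C$, where $1/m_1+1/m_2<1/2$, such that every $v$ has a representative with $\int W^{-2}|\nabla\tilde{\bf v}|^2\le v^\dagger Hv$.

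Condition (A) says that the packing has classical moduli, and it involves uniform strain only. Condition (B) describes density correlations that are integrable. Condition (C) is a weighted Korn inequality, and we need it only for upper bounds. None of them restricts the strength of the disorder. We assume these conditions and do not derive them from a preparation protocol.

\emph{Nonlocal constitutive relations.---}
Our first result determines both compliances.

{\bf Theorem 1.} \emph{Assume (A)--(C) and fix $q_{\max}$. As $L\to\infty$, uniformly in $0<q\le q_{\max}$,}
\begin{equation}
\hat S_\circ(q)=\hat S_\circ(0)+\frac{\Gamma I({\bf q})}{\rho}\,q^2\ln L+o(1+q^2\ln L),
\label{main}
\end{equation}
\emph{where $4\pi\Gamma=1/G_0+1/(K_0+G_0)$. Under (A) and (B) alone, the right side is a lower bound.}

Suppose that $I(0)>0$. If $q\to0$ as $L\to\infty$, at any relative rate, Eq.~(\ref{main}) becomes
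\begin{equation}
\hat S_\circ(q)=\hat S_\circ(0)\,[1+(q\ell_\circ)^2]\,[1+o(1)],
\label{eringen}
\end{equation}
with the lengths (\ref{lpar}) and (\ref{lperp}). This is the relation of Eringen type \cite{eringen} that BVT obtained by truncating a series. Here it is exact in the limit, even for $q\ell_\circ\gg1$.

\emph{Proof.} We solve the continuum problem for the actual, noisy load. We then transfer the solution to the network with the two-scale expansion of homogenization theory \cite{jko,gno}.

(i) Subtract the mean $\bar{\bf f}$ from the forces, which leaves $X$ unchanged, and set $\tilde{\bf f}=\sum_i{\bf f}_i\varphi({\bf x}-{\bf x}_i)$. Then $v^\dagger f=\int\tilde{\bf v}^*\cdot\tilde{\bf f}$. Let ${\bf U}$ solve $-\nabla\cdot\CC\nabla{\bf U}=\tilde{\bf f}$, and put $Y=\int\tilde{\bf f}^*\cdot{\bf U}$. The Green's function is
\begin{equation}
{\cal G}({\bf k})=\frac1{k^2}\left[\frac{\hat{\bf k}\otimes\hat{\bf k}}{K_0+G_0}+\frac{1-\hat{\bf k}\otimes\hat{\bf k}}{G_0}\right],
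\end{equation}
and in real space $|\nabla{\cal G}*\varphi|\le C/(1+|{\bf x}|)$. For each finite $m\ge2$,
\begin{equation}
\|\nabla\nabla{\bf U}\|_m\le C,\qquad\|\nabla{\bf U}\|_m\le C\Lambda,
\label{Ubounds}
\end{equation}
where $\Lambda=q^{-1}+\sqrt{\ln L}$.

The first bound is the Calder\'on--Zygmund inequality $\|\nabla\nabla{\bf U}\|_m\le C\|\tilde{\bf f}\|_m$ \cite{stein}, whose constant is independent of $L$ by scaling. For the second, apply (B) to $h({\bf y})=(\nabla{\cal G}*\varphi)({\bf x}-{\bf y})\,{\bf e}\,e^{\ii{\bf q}\cdot{\bf y}}$. This function is bounded, with $|\int h|\le C/q$ and $\int|h|^2\le C\ln L$. The subtracted mean adds at most $CL|\bar{\bf f}|$ to $|\nabla{\bf U}|$, and by (B) all moments of $L|\bar{\bf f}|$ are bounded.

The subtracted mean therefore changes $\langle Y\rangle/V$ only by $O(\Lambda)$, so that
\begin{equation}
\frac{\langle Y\rangle}V=\sum_{{\bf k}\ne0}\hat\varphi(k)^2\,\frac{\langle|\hat\rho({\bf k}-{\bf q})|^2\rangle}{V^2}\,{\bf e}\cdot{\cal G}({\bf k}){\bf e}+O(\Lambda).
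\label{sum}
\end{equation}
The term ${\bf k}={\bf q}$ equals $\rho^2\hat S_\circ(0)/q^2+O(1)$. Now fix a small $\mu$. The remaining terms with $k>\mu$ have a bounded sum, because (B) bounds the structure factor. For $k\le\mu$ the structure factor is as close as we like to $I({\bf q})$. Moreover $V^{-1}\sum_{0<k\le\mu}{\bf e}\cdot{\cal G}{\bf e}=\Gamma\ln L+O(1)$, with or without the term ${\bf k}={\bf q}$. Letting $L\to\infty$ and then $\mu\to0$ shows that $q^2\langle Y\rangle/\rho^2V$ equals the right side of Eq.~(\ref{main}). It remains to prove that $\langle X-Y\rangle=o(V\Lambda^2)$.

(ii) Fix $R\ge1$. Let $\bm\zeta$ be the radial field whose divergence is a unit point source minus $R^{-2}\varphi({\bf x}/R)$. It has compact support and $\int|\bm\zeta|\le CR$. For any $h$ we have $h-[h]_R=\zeta_\gamma*\partial_\gamma h$, with repeated indices summed. Define
\begin{align}
\bm\chi_a'&=\bm\chi_a-[\bm\chi_a]_R ,\nonumber\\
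\psi_{a,\alpha\beta\gamma}&=\zeta_\gamma*\sigma_{a,\alpha\beta}-\zeta_\beta*\sigma_{a,\alpha\gamma}.
\end{align}
Both have $\|\cdot\|_{m_1}\le CR$, with $C$ independent of $R$. Since $\sigma_a$ is divergence-free, $\partial_\gamma\psi_{a,\alpha\beta\gamma}=(\sigma_a-[\sigma_a]_R)_{\alpha\beta}$.

Write the symmetric part of $\nabla{\bf U}$ as $\epsilon_aE_a$. Let $u$ be the displacements represented by
\begin{equation}
\tilde{\bf u}={\bf U}+\epsilon_a\bm\chi_a' .
\label{trial}
\end{equation}
The product rule gives
\begin{equation}
({\cal A}\nabla\tilde{\bf u})_{\alpha\beta}=(\CC\nabla{\bf U})_{\alpha\beta}+\partial_\gamma(\epsilon_a\psi_{a,\alpha\beta\gamma})+\tau_{\alpha\beta},
\label{stress}
\end{equation}
with the remainder
\begin{align}
\tau={}&\epsilon_a\big([\sigma_a]_R-\CC E_a\big)-{\cal A}\big(\epsilon_a[\nabla\bm\chi_a]_R\big)\nonumber\\
&+{\cal A}(\bm\chi'_a\otimes\nabla\epsilon_a)-\psi_a\cdot\nabla\epsilon_a\nonumber\\
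&+({\cal A}\epsilon_a-\epsilon_a{\cal A})(E_a+\nabla\bm\chi_a).
\end{align}
Set $1/m_0=1/m_1+1/m$, with $m$ so large that $m_0\ge2$. By H\"older's inequality and Eq.~(\ref{Ubounds}), the $m_0$-norm of the first line is at most $C\delta\Lambda$, and that of the second is at most $CR$. The kernel in the third line contains $\epsilon_a({\bf y})-\epsilon_a({\bf x})$, which is the integral of $\nabla\epsilon_a$ along a segment of bounded length. Its norm is therefore at most $C$. Altogether,
\begin{equation}
\|\tau\|_{m_0}\le C(\delta\Lambda+R),\qquad\|\nabla\tilde{\bf u}\|_2\le C(\Lambda+R).
\label{errors}
\end{equation}
In the same way, $\langle|f^\dagger u-Y|\rangle\le CVR\Lambda$.

(iii) The middle term of Eq.~(\ref{stress}) is divergence-free, because $\psi_a$ is antisymmetric in $\beta\gamma$. Equation~(\ref{form}) then gives, for any $\tilde{\bf v}$,
\begin{equation}
v^\dagger Hu=v^\dagger f+\int\nabla\tilde{\bf v}^*:\tau .
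\label{weak}
\end{equation}
Let $\Delta=H^+f-u$ be the error of the trial field. Completing the square gives $X=2\,{\rm Re}f^\dagger u-u^\dagger Hu+\Delta^\dagger H\Delta$. Inserting Eq.~(\ref{weak}) with $v=u$,
\begin{equation}
X={\rm Re}\Big[f^\dagger u-\int\nabla\tilde{\bf u}^*:\tau\Big]+\Delta^\dagger H\Delta .
\end{equation}
The last term is nonnegative, so
\begin{equation}
\langle Y-X\rangle\le CV(\delta\Lambda+R)(\Lambda+R).
\label{compare}
\end{equation}

For the reverse inequality, use (C) and enlarge $m$ until $1/m_0+1/m_2\le1/2$. Equation~(\ref{weak}) with $v=\Delta$ reads $\Delta^\dagger H\Delta=-\int\nabla\tilde{\bm\Delta}^*:\tau$. The Cauchy--Schwarz inequality gives $\Delta^\dagger H\Delta\le\int W^2|\tau|^2$, whose mean is at most $CV(\delta\Lambda+R)^2$. Hence the right side of Eq.~(\ref{compare}) also bounds $\langle X-Y\rangle$.

Finally, divide by $V\Lambda^2$ and note that $\Lambda\ge\sqrt{\ln L}$ for every $q$. Letting $L\to\infty$ and then $R\to\infty$ completes the proof. $\square$

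\emph{Longitudinal forcing.---}
The number density of bidisperse packings is known to have $I(0)>0$, even at jamming \cite{xu,zachary,wu}. Taking the same to hold for the load-bearing disks, and inserting the known scaling of the moduli in Eq.~(\ref{lpar}), we obtain
\begin{equation}
\ell_\parallel\sim p^{-1/4}\sqrt{\ln L}.
\end{equation}
This confirms the exponent suggested by BVT, supplies the prefactor, and adds a dependence on system size. It also explains why $l_c$ appears. The excess compliance is carried by shear and scales as $q^2/G_0$, but it is compared with a baseline $1/K_0$.

The next result identifies the part of the load that is responsible. It holds in any dimension $D$ and needs none of (A)--(C). Let $F_b$ be the contact forces of a packing with isotropic stress $p$. The particle force moments $\Sigma_i=\frac12\sum_jF_{ij}\hat{\bf r}_{ij}\otimes{\bf r}_{ij}$ then sum to $pV$ times the identity.

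{\bf Theorem 2.} \emph{Replace the load (\ref{load}) by}
\begin{equation}
{\bf f}_i=\frac{\rho\,e^{\ii{\bf q}\cdot{\bf x}_i}}{\ii qp}\sum_jF_{ij}\hat{\bf r}_{ij}\big(e^{\ii{\bf q}\cdot{\bf r}_{ij}/2}-1\big).
\label{matched}
\end{equation}
\emph{This force density has Fourier amplitude $\rho\hat{\bf q}+O(q^2)$ at ${\bf q}$. For every packing and every ${\bf q}\neq0$, its compliance obeys}
\begin{equation}
\frac{q^2X}{\rho^2V}\le\frac{\sum_bF_b^2}{p^2V}.
\label{bounded}
\end{equation}

\emph{Proof.} Let $t_b=\ii\rho F_be^{\ii{\bf q}\cdot{\bf x}_b}/qp$, where ${\bf x}_b$ is the midpoint of the bond. Force balance gives $f=B^Tt$. Since $BH^+B^T$ is an orthogonal projector, $X\le|t|^2$, which is Eq.~(\ref{bounded}). The Fourier amplitude is $(2\rho/qpV)\sum_bF_b\hat{\bf r}_b\sin({\bf q}\cdot{\bf r}_b/2)$, and expanding the sine gives the stated value. $\square$

The right side of Eq.~(\ref{bounded}) is independent of the scale of the forces and stays finite at jamming. It is Wyart's expression for $1/K_0$ in a packing with one state of self stress \cite{wyart}, and the proof extends his argument to nonzero $q$.

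At small $q$, the load (\ref{matched}) is the load (\ref{load}) with $w_i$ replaced by $\rho\Sigma_i/p$. The two apply the same macroscopic force. Because $\sqrt X$ obeys the triangle inequality, any divergence of $\hat S_\parallel$, with $L$ or with $1/p$, comes from their difference. The length $\ell_\parallel$ thus measures the mismatch between the way particles share the load and the way they share the pre-stress.

\emph{Transverse forcing.---}
The excess compliance in Eq.~(\ref{main}) is the same for both polarizations. Under transverse forcing, however, it is compared with a baseline $1/G_0$ that diverges equally fast. The factor containing the moduli in Eq.~(\ref{lperp}) lies between 1 and 2, which accounts for the pressure independence found by BVT. The ratio
\begin{equation}
\ell_\parallel/\ell_\perp=\sqrt{1+K_0/G_0}
\end{equation}
is the ratio of the sound speeds. It depends on neither $L$ nor the structure factor.

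Two inferences of Ref.~\cite{bvt} need revision if $I>0$ over the range of wavenumbers probed. First, the dip of $\hat S_\perp(q)$ below $\hat S_\perp(0)$ cannot keep a finite depth as $L\to\infty$, although it may close very slowly. Second, the compliances approach their classical values only when $q^2\ln L\to0$. At fixed $q$ they diverge, so the limits $q\to0$ and $L\to\infty$ do not commute.

\emph{Fluctuations.---}
Step (iii) shows that the field (\ref{trial}) captures the response up to a vanishing fraction of its energy. For transverse forcing with $w_i=1$, the continuum part ${\bf U}$ has a component at each smaller, parallel wavevector ${\bf q}'$. Relative to the main peak its size is $(q/q')^2\sqrt{I/N}$, which does not involve the moduli.

BVT collapsed this relative amplitude by multiplying it by $p^{a_\perp}$ and plotting it against $(q'/q)/p^{1/4}$. Our branch fits such a collapse only if $a_\perp=1/2$, and they found $0.52$. This is a consistency check and not a theorem, since our estimates do not control single Fourier modes. The same reasoning would give $a_\parallel=1$ for their poorer longitudinal collapse, where they report $0.57$. We do not account for that value.

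\emph{A solvable network.---}
Theorem 1 takes $L\to\infty$ before $p\to0$, and the sum (\ref{sum}) has no infrared divergence for $D\ge3$. We now show that the exponent depends on neither feature, using a network with no long wavelength density fluctuations.

Following Ref.~\cite{liarte}, we add random braces to a periodic backbone that resists only compression. Let $D\ge2$. The backbone is connected and has $D+1$ bonds per site, any $D$ of which are linearly independent. It admits balanced periodic forces $F_b>0$ with isotropic mean stress. The possible braces form a periodic, finite-ranged set of site pairs that spans all directions at each site. Backbone and braces together obey Korn's inequality, $\sum_b|{\bf u}_j-{\bf u}_i|^2\le C|Bu|^2$; it suffices to allow all pairs within a large enough distance. We fix a direction $\hat{\bf q}$ and require one more property.

(P) The backbone has a floppy mode $v$ of finite extent with $\hat{\bf q}\cdot\sum_i{\bf v}_i\ne0$.

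Such backbones exist in every dimension. View the diamond lattice (the honeycomb for $D=2$) as a stack of buckled sheets joined by vertical bonds, and let the thickness of the sheets alternate slightly. The horizontal part of the force on a bond is then $\eta\,{\bf r}^h_{ij}$, where ${\bf r}^h_{ij}$ is the horizontal part of the bond and $\eta$ alternates between $\eta_1\ne\eta_2$. The length of the vertical bonds can be tuned to keep the stress isotropic.

Now send a unit current $J_{ij}=-J_{ji}$ around a loop, and define $v$ by $F_{ij}\hat{\bf r}_{ij}\cdot{\bf v}_i=J_{ij}$. These equations are solvable because both sides sum to zero over $j$, and the solution stretches no bond. Multiplying by ${\bf r}^h_{ij}$ and summing gives ${\bf v}_i^h\propto\eta^{-1}\sum_jJ_{ij}{\bf r}_{ij}^h$. A loop that advances by ${\bf d}$ in one sheet and returns in the next therefore has $\sum_i{\bf v}^h_i\propto(\eta_1^{-1}-\eta_2^{-1})\,{\bf d}$. So (P) holds for every horizontal $\hat{\bf q}$.

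To make the network locally tree-like, in the spirit of Ref.~\cite{mkk}, we place $n$ particles on each site. Each backbone bond becomes $n$ unit springs that pair off the particles at its two ends. The pairings are chosen so that the backbone has no loop shorter than $g$, with $n\ge2Dg$. This is possible because every finite graph has finite covers of arbitrarily large girth. Each brace becomes $n^2$ possible unit springs, for a total of $M_1$. A given set of $M$ of these braces is installed with probability proportional to
\begin{equation}
\theta^{M}(1-\theta)^{M_1-M}\det H,\qquad\theta=\kappa/n .
\label{ensemble}
\end{equation}
Hessians now act on the $\nu=D(N-1)$ dimensions orthogonal to the translations, so only rigid networks occur. Determinantal weights of this kind, and their inverse moments, are known in statistics as volume sampling \cite{avron,derezinski}.

We set $w_i=1$ and define $\Delta z$ as $2/N$ times the mean number of springs in excess of $\nu$. The symbol $\asymp$ means equality up to positive factors that are bounded above and below.

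{\bf Theorem 3.} \emph{Let $0<\kappa\le1$, and let $g$ be large enough, depending on $\kappa$. Then $\Delta z\asymp\kappa$, and for $0<q\le q_0$,}
\begin{equation}
n\hat S_\parallel\asymp1+\frac{q^2}{\Delta z},\qquad n\hat S_\perp=\frac{\phi_\perp(q)}\kappa+O(1),
\end{equation}
\emph{where $\phi_\perp\asymp1$ does not depend on $\kappa$. The constants, including $q_0$, are independent of $\kappa$, $q$, $n$, and $L$.}

The longitudinal modulus thus stays finite at isostaticity, while the shear modulus vanishes as $\Delta z$. The longitudinal crossover lies at $\ell_\parallel\asymp\Delta z^{-1/2}$, which scales as $l_c$. The transverse compliance tends to a fixed shape and selects no diverging length.

\emph{Proof.} Let $B_0$ and $B_1$ give the elongations of the backbone and of all possible braces. Put $\bar H=B_0^TB_0+\theta B_1^TB_1$ and $\bar X=f^\dagger\bar H^{-1}f$.

(i) \emph{A floppy mode of the backbone, other than a translation, stretches at least $gn/2$ possible braces.} Suppose it stretches fewer. Given two braced sites, some particle on the second has fewer than $g/2$ stretched braces to the first. Hence the particles on the first site share one component of displacement, with fewer than $g/2$ exceptions. Using $D$ independent braces, more than $n-Dg/2\ge3n/4$ particles on each site share the whole displacement vector.

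These majority displacements stretch no brace, since otherwise more than $(3n/4)^2>gn/2$ would be stretched. They stretch no backbone bond either, since each pairing joins two majority particles. They therefore form a translation, which we subtract.

Each particle that still moves stretches more than $n/2$ braces to resting particles, so fewer than $g$ particles move. But a particle with $D$ resting backbone neighbors must itself rest. Each moving particle thus has two moving neighbors, and the moving set contains a loop shorter than $g$. This is a contradiction.

(ii) \emph{The effective medium $\bar H$ gives the mean response.} For a set $T$ of springs, let $B_T$ be the corresponding rows of $B$. The Cauchy--Binet formula gives
\begin{align}
\det H&=\sum_{|T|=\nu}(\det B_T)^2,\nonumber\\
f^\dagger({\rm adj}\,H)f&=\sum_{|T|=\nu-1}|\det(B_T^T,f)|^2 ,
\end{align}
where $T$ runs over sets of installed springs. If the braces are installed independently with probability $\theta$, the means of these sums are $\det\bar H$ and $\bar X\det\bar H$. In a rigid network the second sum equals $X\det H$. In the ensemble (\ref{ensemble}), $\langle X\rangle\det\bar H$ is therefore the second mean restricted to rigid networks.

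A set $T$ that contributes to the second sum leaves exactly one floppy mode. Given that $T$ is installed, rigidity fails only if this mode stretches no backbone spring and all the braces it stretches are absent. By (i), this has probability at most $(1-\theta)^{gn/2}$. Hence
\begin{equation}
(1-e^{-\kappa g/2})\,\bar X\le\langle X\rangle\le\bar X .
\label{emt}
\end{equation}

(iii) \emph{Coordination.} Averaging the determinant in the same way shows that brace $b$ is present with probability $\theta[1+(1-\theta)(B_1\bar H^{-1}B_1^T)_{bb}]$. Summing over $b$, and using ${\rm Tr}\,\bar H\bar H^{-1}=\nu$, we find
\begin{equation}
\tfrac12N\Delta z=\theta M_1+{\rm Tr}\,(1-B_0\bar H^{-1}B_0^T)+O(\theta\nu).
\end{equation}
Here $\theta M_1\asymp\kappa N$, and $\theta\nu$ is smaller by a factor of order $n$. Since $\theta B_1^TB_1\le C\kappa$, the trace lies between $0$ and $C\kappa\,{\rm Tr}\,(B_0B_0^T+C\kappa)^{-1}$.

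As $g\to\infty$, the moments of $B_0B_0^T$ become those on the infinite covering tree, and hence so does its spectral measure. On the tree, write the tensions as $t_b=F_by_b$. The net force on a particle vanishes only when its $D+1$ values of $y$ agree, so
\begin{align}
|B_0^Tt|^2&\ge c\sum_i\Big[\sum_jy_{ij}^2-\frac{(\sum_jy_{ij})^2}{D+1}\Big]\nonumber\\
&\ge c\Big(1-\frac{2\sqrt D}{D+1}\Big)|y|^2 .
\end{align}
The last step uses the norm $2\sqrt D$ of the adjacency matrix of the tree \cite{kesten}. The limiting spectrum thus has a gap. For large $g$ the trace is $O(\kappa N)$, and $\Delta z\asymp\kappa$.

(iv) \emph{Compliances.} All particles on a site feel the same force. So $\bar X/n$ is the response of the original lattice, with unit backbone springs and braces of stiffness $\kappa$. On that lattice, write ${\bf u}_i={\bf a}_ie^{\ii{\bf q}\cdot{\bf x}_i}$, where $a$ is periodic with mean $\bar{\bf a}$. We work per unit cell and refer the phases of bonds to their midpoints. For small $q$, Korn's inequality and force balance give
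\begin{align}
{\cal E}(a)\equiv|B_0a|^2+|B_1a|^2&\asymp q^2|a|^2+|a-\bar{\bf a}|^2,
\label{korn}\\
F\cdot B_0a&=\ii\sum_i{\bf a}_i\cdot\Sigma_i{\bf q}+O(q^2|a|).
\label{virtual}
\end{align}

One tension at a site fixes the others, so $F$ is the only periodic state of self stress. At $q=0$ the range of $B_0$ is then the orthogonal complement of $F$. Consider fields $a=\alpha\hat{\bf q}/\ii q+a'$, with $a'$ orthogonal to the kernel of $B_0$ at $q=0$. By Eq.~(\ref{virtual}), $\alpha$ supplies the missing direction. The map $(\alpha,a')\mapsto B_0a$ therefore has a uniformly bounded inverse for small $q$. It follows that any elongations $B_0a$ can be produced with ${\cal E}\le C|B_0a|^2$.

Split a general $a$ into a part in $\ker B_0$ and an ${\cal E}$-orthogonal remainder. The two decouple in both $|B_0a|^2$ and $|B_1a|^2$. The remainder minimizes ${\cal E}$ at given $B_0a$, so it obeys $|B_0a|^2\ge c\,{\cal E}\ge cq^2|a|^2$. Its contribution to the compliance is thus nonnegative and bounded. Together with Eq.~(\ref{emt}), this gives
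\begin{equation}
n\hat S_\circ=\frac{\phi_\circ}\kappa+O(1),\qquad\phi_\circ\propto q^2\max_{B_0a=0}\frac{|{\bf e}\cdot\bar{\bf a}|^2}{{\cal E}(a)} .
\end{equation}
The trial field ${\bf a}_i={\bf e}$ shows that $n\hat S_\circ\ge c$, so $n\hat S_\circ\asymp1+\phi_\circ/\kappa$.

For transverse forcing, Eq.~(\ref{korn}) gives $\phi_\perp\le C$. The field ${\bf a}_i={\bf e}$ has $B_0a=O(q)$ and, by isotropy, $F\cdot B_0a=O(q^2)$. These elongations are canceled by a field with $\alpha=O(q^2)$ and $a'=O(q)$. The result is a floppy mode ${\bf e}+O(q)$ with ${\cal E}=O(q^2)$, so $\phi_\perp\ge c$.

For longitudinal forcing, Eq.~(\ref{virtual}) shows that every floppy mode has $|\hat{\bf q}\cdot\bar{\bf a}|\le C(|a-\bar{\bf a}|+q|a|)$. Hence $\phi_\parallel\le Cq^2$. The Bloch sum of the mode in (P) is floppy, with ${\cal E}\le C$ and $|\hat{\bf q}\cdot\bar{\bf a}|\ge c$. Hence $\phi_\parallel\ge cq^2$. $\square$

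\emph{Discussion.---}
We have obtained the scaling $\ell_\parallel\sim l_c$, together with a transverse length that does not diverge at jamming, in two complementary settings. In large planar packings the result comes with its prefactor and its dependence on $q$ and $L$. In the mean field network it holds in every dimension and uniformly in $L$. In both, a longitudinal load does work on soft modes. Theorem 2 shows that this coupling can be removed, so $\ell_\parallel$ describes a material together with a way of loading it. There is then no conflict between a diverging $\ell_\parallel$ and the finite length seen in the stress \cite{chakraborty}.

The results have limits. Theorem 1 rests on (A)--(C), and its error is not controlled uniformly in $p$. It does not determine the term of order $q^2$ that accompanies $q^2\ln L$. In the packings of BVT, $\ln L$ is only about 6, so that term may be as important as the logarithm. Theorem 3 shows that such a term can carry the same exponent. Proving this for quenched packings, in particular in three dimensions, remains open.

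The predictions can be tested with existing methods. At fixed $q$ and $p$, plots of $\hat S_\parallel$ and $\hat S_\perp$ against $\ln L$ should approach the same slope, $\Gamma I({\bf q})q^2/\rho$, and every factor in it can be measured separately. Weighting the forces by particle area should reduce the slope, because area fluctuates less than number \cite{zachary,wu}. Weighting them as in Eq.~(\ref{matched}) removes the longitudinal divergence altogether.

\end{document}
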